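\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[round, authoryear]{natbib}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand \Ps {\mathrm{P}_n^s}
\newcommand \und {\underline}
\newcommand \mcP {\mathcal{P}}
\newcommand \mbP {\mathbf{P}}
\newcommand \vt {\vartheta}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\begin{center}
\textbf{A COUPLING PROOF OF THE MANY-DEMES LIMIT FOR GENEALOGIES
UNDER RECURRENT MASS EXTINCTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Taylor and V\'eber studied the genealogy of a finite sample from a
population split into $D$ demes and exposed to mass extinctions. They
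proved that, as $D\to\infty$, its finite-dimensional distributions at
positive times converge to those of a Markov process in which every
gathering of lineages is resolved instantly. We give a short
elementary proof of this theorem. All the processes, including the
limit, are built from the same exponential clocks. The state of the
limit at a given time is then decided by finitely many strict
inequalities, and these remain true for large $D$. No error estimate
or perturbation theorem is needed, and the convergence obtained is
almost sure. The construction also shows when there is convergence in
the Skorokhod topology.
\end{abstract}

\section{Introduction}\label{section intro}
When a population occupies a large number $D$ of demes, the ancestral
lineages of a sample evolve at two very different speeds. Lineages
which share a deme soon merge or move apart. Lineages in different
demes wait much longer before a migration, or the recolonization that
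follows an extinction, brings some of them together. \citet{WAK1999}
called these two regimes the \textbf{scattering} and
\textbf{collecting} phases. The main theorem of \citet{TV2009} states,
for a wide class of models with mass extinctions, that the genealogy
converges to a process whose scattering phases take no time. Our
purpose is to prove this theorem by an argument which uses little more
than the textbook construction of a Markov chain.

\subsection{Two lineages in Wright's island model}\label{first example}
The idea can be seen in the island model of
\citet[Section 1.1]{TV2009}, with deme size $N$, migration probability
$m\in(0,1)$ and no extinctions. Two lineages are either \emph{apart},
\emph{together} in one deme, or \emph{merged}. Let us speed up time by
$r_D=D-1$. Lineages which are apart then meet at rate $2m$, and merge
on meeting with probability $1/N$. Lineages which are together merge
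at rate $2r_D(1-m)/N$ and separate at rate $2r_Dm$.

In the latter state, the next event is decided by a race between the
two times
$$\frac{1}{r_D}\cdot\frac{E}{2(1-m)/N}\qquad\mathrm{and}\qquad
\frac{1}{r_D}\cdot\frac{E'}{2m},$$
where $E$ and $E'$ are independent exponential variables of mean one.
The factor $r_D$ changes the length of the race, but not its winner.
If we use the same exponential variables for every $D$, all the
processes therefore visit the same sequence of states, and the only
effect of letting $D$ grow is that each period spent together shrinks
to a point.

In the general model the winners can depend on $D$, since the rates
have lower order terms and a slow event can interrupt a scattering
phase. However, only finitely many races are run before a given time,
and none of them ends in a tie. A small enough change in the rates
leaves all their winners unchanged.

\subsection{Separation of time scales}\label{section earlier}
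The processes in question live on a finite set and have generators
$G^D=r_D\Psi+\Gamma+o(1)$, where $r_D\to\infty$ and $\Psi$ generates
the scattering. \citet{TV2009} work with the successive times at which
the phases begin and end. They prove by induction that these times,
and the states at these times, converge in law, bounding at each stage
the probability that an unwanted event intervenes. A second lemma and
a truncation give convergence at a fixed time, and another induction
gives it at several times.

The theorem can also be reached through the matrix limit
\begin{equation}\label{matrix limit}
e^{tG^D}\longrightarrow Ke^{t\Gamma K}\quad(t>0),\qquad
\mathrm{where\ }K=\lim_{s\to\infty}e^{s\Psi}.
\end{equation}
Limits of this type belong to singular perturbation theory; see
\citet{KUR1973}, \citet{YZ2013} and \citet{BFNPY2019}. In population
genetics the usual tool is the discrete-time lemma of \citet{MOH1998},
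extended by \citet{BBE2013} and \citet{MN2016}, and carried over to
continuous time by \citet{BBGW2019}. The shortest derivation of
(\ref{matrix limit}) that we know starts from the variation of
constants formula, as in the sketch of \citet[Appendix A]{FK2006}. One
iterates the formula into a series of multiple integrals, bounds the
series uniformly in $D$, passes to the limit under the sum and the
integrals, and sums again. (Gronwall's lemma can replace the series.)
It remains to identify the limiting matrix and to apply the Markov
property.

Closest to our point of view is \citet{JIA2016}, who describes the
reduced chain on the slow states through the limit of the jump matrix.
The proof there compares transition probabilities over a short time
step and controls the accumulation of the errors.

The proof below has no expansion, no uniform bound, no error term and
no separate argument for several times. It takes limits of finitely
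many real numbers, and then uses the fact that almost sure convergence
implies convergence in law. The variation of constants argument is
also brief, so the gain over it lies in the more elementary means and
the stronger conclusion, more than in length. That argument, for its
part, covers fast dynamics with non-trivial recurrent classes, which
do not occur here.

The ingredients we use are classical. The construction by competing
clocks is in \citet[Section 2.6]{NOR1997}. Continuity of the law of a
process in its transition mechanism and clocks is the subject of
\citet{KAR1975} and \citet{WHI1980}. States with zero holding time are
familiar from stochastic Petri nets \citep{ACB1984}. Our contribution
is the observation that, combined in one coupling, they prove the
theorem directly.

\subsection{Framework and main result}\label{section results}
Fix a sample size $n$. We keep the terminology of \citet{TV2009}, and
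refer to their statements by the numbers in the arXiv version.

\begin{defi}
A \textbf{structured partition} is a partition of $\{1,\ldots,n\}$
into blocks, called lineages, together with a partition of the set of
lineages into unlabelled non-empty groups, called occupied demes. We
write $\Ps$ for the finite set of structured partitions, and $\Pi_n$
for the set of those in which every lineage is alone in its deme.
\end{defi}

The genealogy in a population of $D$ demes, with time measured on the
slow scale, is a continuous-time Markov chain $\mcP^D$ on $\Ps$. In
Section \ref{section construction} we define the random outcome
$\und{\zeta}\in\Pi_n$ of a scattering phase started at $\zeta$, and
the limiting Markov process $\mcP$ on $\Pi_n$.

\begin{theo}[Taylor and V\'eber]\label{main}
Assume the conditions of Section \ref{section conditions}. Let
$\mcP^D$ start at $\zeta\in\Ps$ and let $\mcP$ start at $\und{\zeta}$.
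Then, for all $0<t_1<\cdots<t_p$,
$$\big(\mcP^D_{t_1},\ldots,\mcP^D_{t_p}\big)\Rightarrow
\big(\mcP_{t_1},\ldots,\mcP_{t_p}\big)\qquad\mathrm{as\ }D\to\infty.$$
\end{theo}

We prove an almost sure form of this statement in Section
\ref{section proof}. Section \ref{section tightness}, which is not
needed for the theorem, reads off a tightness criterion from the same
coupling.

\section{Construction of the limiting processes}\label{section construction}
The transitions of the genealogy are of two kinds. In a
\textbf{1-event}, lineages merge within their demes or move to empty
demes, or both, but lineages from different demes are never brought
together. All other events, in which lineages are gathered and may
merge at once, are \textbf{2-events}. Throughout, the rate from a state
to itself is set to zero.

\subsection{The fast time scale}\label{section fast}
Let $\xi$ be a Markov chain on $\Ps$ whose rates $\vt(\gamma,\eta)$
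vanish unless $\gamma\to\eta$ is a 1-event. As in
\citet[Section 2.2]{TV2009}, we require that
\begin{equation}\label{nondegenerate}
\sum_{\eta}\vt(\gamma,\eta)>0\qquad\mathrm{for\ all\ }\gamma\notin\Pi_n.
\end{equation}
The next fact is their Lemma 2.1, which is needed to define the limit.
We include a proof.

\begin{lemm}\label{absorption}
No 1-event changes a state of $\Pi_n$. From any initial state, $\xi$
is absorbed in $\Pi_n$ after at most $n-1$ jumps.
\end{lemm}
\begin{proof}
The number of lineages minus the number of occupied demes lies in
$\{0,\ldots,n-1\}$, and is zero exactly on $\Pi_n$. A 1-event cannot
increase the first number or decrease the second. If it changes the
state, then it merges some lineages or splits the occupants of a deme,
so the difference drops by at least one. By (\ref{nondegenerate}),
$\xi$ keeps jumping until the difference is zero.
\end{proof}

We write $\und{\gamma}$ for a random variable distributed as the state
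in which $\xi$ is absorbed when it starts at $\gamma$.

\subsection{The slow time scale}\label{section slow}
A 2-event leading from $\gamma\in\Pi_n$ to another state $\eta\in\Ps$
is called a \textbf{geographical collision}. Let
$\lambda^g(\gamma,\eta)\geq0$ be a rate attached to it, with
$\lambda^g(\gamma,\eta)=0$ if there is no such collision.

\begin{defi}\label{definition P}
The Markov process $\mcP$ on $\Pi_n$ evolves as follows. In state
$\gamma$, a collision with outcome $\eta$ occurs at rate
$\lambda^g(\gamma,\eta)$. The process then moves immediately to an
independent copy of $\und{\eta}$, which may equal $\gamma$.
\end{defi}

\section{Convergence of the genealogical processes}\label{section convergence}
\subsection{The conditions}\label{section conditions}
The hypotheses of \citet[Section 3.1]{TV2009} involve a positive
sequence $r_D\to\infty$, rates $\vt$ and $\lambda^g$ as above, and real
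functions $\nu$ and $l$ which do not depend on $D$. For the chain
$\mcP^D$,
\begin{enumerate}
\item a 1-event $\gamma\to\eta$ has rate
$r_D\vt(\gamma,\eta)+\nu(\gamma,\eta)+o(1)$;
\item the 2-events $\gamma\to\eta$ have total rate
$l(\gamma,\eta)+o(1)$, where $l(\gamma,\eta)=\lambda^g(\gamma,\eta)$
if $\gamma\in\Pi_n$.
\end{enumerate}
They also impose symmetry conditions on $\vt$ and $\lambda^g$ and
consistency equations on $\lambda^g$, which we shall not need.

Let $q_D(\gamma,\eta)$ be the total rate at which $\mcP^D$ jumps from
$\gamma$ to $\eta$. We write it as $a_D(\gamma,\eta)/h_D(\gamma)$,
where $h_D(\gamma)$ is a unit of time suited to the state $\gamma$,
and we define both quantities for $D=\infty$ as well:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
 & h_D(\gamma) & a_D(\gamma,\eta) & h_\infty(\gamma) & a_\infty(\gamma,\eta)\\
\hline
\gamma\in\Pi_n & 1 & q_D(\gamma,\eta) & 1 & \lambda^g(\gamma,\eta)\\
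\gamma\notin\Pi_n & 1/r_D & q_D(\gamma,\eta)/r_D & 0 & \vt(\gamma,\eta)
\end{array}$$
Since no 1-event changes a state of $\Pi_n$, conditions 1 and 2 give
\begin{equation}\label{condition}
a_D\to a_\infty\qquad\mathrm{and}\qquad h_D\to h_\infty
\qquad\mathrm{as\ }D\to\infty.
\end{equation}
This is all that we shall use about the rates of $\mcP^D$.

\subsection{Convergence at fixed times}\label{section proof}
We recall the basic property of exponential clocks
\citep[Theorem 2.3.3]{NOR1997}, with the convention $x/0=\infty$ for
$x>0$. Let $E_\eta$ be finitely many independent exponential variables
of mean one, and let the numbers $c_\eta\geq0$ have sum $c>0$. Then
$\min_\eta E_\eta/c_\eta$ is exponential with parameter $c$, and is
a.s.\ attained at a single index. This index is independent of the
minimum, and equals $\eta$ with probability $c_\eta/c$.

Theorem \ref{main} follows by applying the next statement at the times
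$t_1,\ldots,t_p$.

\bigskip
\noindent\textbf{Theorem \ref{main}'.} \emph{Assume
(\ref{condition}), and let $\zeta\in\Ps$. The processes $\mcP^D$
started at $\zeta$ and the process $\mcP$ started at $\und{\zeta}$ can
be defined on one probability space so that, for each $t>0$,}
$$\mbP\big[\mcP^D_t=\mcP_t\mathrm{\ for\ all\ large\ enough\ }D\big]=1.$$

\begin{proof}
\emph{The coupling.} Let $E_{k,\eta}$, for $k\geq0$ and $\eta\in\Ps$,
be independent exponential variables of mean one. For every $D$,
including $D=\infty$, set $Y^D_0=\zeta$, $T^D_0=0$ and
\begin{equation}\label{race}
Y^D_{k+1}=\argmin_{\eta}\frac{E_{k,\eta}}{a_D(Y^D_k,\eta)},\qquad
T^D_{k+1}=T^D_k+h_D(Y^D_k)\,\min_{\eta}\frac{E_{k,\eta}}{a_D(Y^D_k,\eta)}.
\end{equation}
Almost surely, every finite minimum is attained at a single $\eta$. If
the minimum is infinite, we set $T^D_{k+1}=\infty$ and stop. By
(\ref{nondegenerate}), the product $0\cdot\infty$ never arises. Define
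$$X^D_t=Y^D_k\qquad\mathrm{for\ }T^D_k\leq t<T^D_{k+1}.$$

For finite $D$, this is the usual construction of the chain with rates
$a_D/h_D=q_D$, so $X^D$ is a version of $\mcP^D$. For $D=\infty$, a
step from $\gamma\in\Pi_n$ waits for the first collision, outcome
$\eta$ having rate $\lambda^g(\gamma,\eta)$. Steps from states outside
$\Pi_n$ take no time and follow the jump chain of $\xi$, using fresh
clocks. They thus lead instantly from $\eta$ to a copy of
$\und{\eta}$, and at time $0$ from $\zeta$ to a copy of $\und{\zeta}$.
By Definition \ref{definition P}, $X^\infty$ is a version of $\mcP$
started at $\und{\zeta}$.

\medskip
\emph{Passage to the limit.} Fix $t>0$. Given the sequence $Y^\infty$,
the increments of $T^\infty$ at the visits to $\Pi_n$ are independent
exponential variables with bounded parameters (parameter zero giving
the value $\infty$), and the other increments vanish. By Lemma
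\ref{absorption}, any $n$ consecutive states include such a visit.
Hence $T^\infty_k$ a.s.\ reaches or tends to infinity, and never
equals $t$. For almost every outcome, there is therefore a $k$ with
\begin{equation}\label{bracket}
T^\infty_k<t<T^\infty_{k+1}.
\end{equation}
Fix such an outcome and write $y_j=Y^\infty_j$. As there are no ties,
\begin{equation}\label{winners}
\frac{E_{j,y_{j+1}}}{a_\infty(y_j,y_{j+1})}<
\frac{E_{j,\eta}}{a_\infty(y_j,\eta)}
\qquad\mathrm{for\ all\ }j<k\mathrm{\ and\ }\eta\neq y_{j+1}.
\end{equation}
For $x>0$, the map $a\mapsto x/a$ is continuous from $[0,\infty)$ to
$(0,\infty]$. By (\ref{condition}), the finitely many strict
inequalities (\ref{winners}) thus hold with $a_D$ in place of
$a_\infty$ when $D$ is large. This means that $Y^D_j=y_j$ for all
$j\leq k$. Then (\ref{race}) and (\ref{condition}) give
$T^D_j\to T^\infty_j$ in $[0,\infty]$ for all $j\leq k+1$. So
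(\ref{bracket}) also holds with $T^D$ in place of $T^\infty$ when $D$
is large, and $X^D_t=y_k=X^\infty_t$.
\end{proof}

\begin{rema}
A transition which is possible for finite $D$ but absent from the
limit, such as a gathering of lineages during a scattering phase,
needs no separate treatment. It has $a_\infty=0$, so it appears in
(\ref{winners}) as a right-hand side equal to $\infty$, and it loses
its race for all large $D$.
\end{rema}

\subsection{Tightness}\label{section tightness}
Unlike the matrix limit (\ref{matrix limit}), the coupling records
what happens inside the scattering phases. Take $\zeta\in\Pi_n$, so
that there is no scattering at time $0$. Call a \textbf{burst} the
part of the sequence $Y^\infty$ running from one visit to $\Pi_n$ to
the next, both ends included. Its first step is a collision, and its
other steps, if any, are jumps of $\xi$.

\begin{prop}\label{tightness}
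Assume (\ref{condition}). Let $\zeta\in\Pi_n$, and let $\varphi$ map
$\Ps$ to a finite discrete set $F$. If a.s.\ $\varphi$ changes value at
most once along each burst, then $\varphi(X^D)\to\varphi(X^\infty)$
a.s.\ in the Skorokhod space $D_F[0,\infty)$. Otherwise, the sequence
$\varphi(\mcP^D)$ is not tight in this space.
\end{prop}
\begin{proof}
Let $t$ be a positive integer, and take $k$ as in (\ref{bracket}). We
have seen that, for large $D$, the jumps of $X^D$ in $[0,t]$ are
exactly the steps $y_{j-1}\to y_j$, $1\leq j\leq k$, made at times
$T^D_j\to T^\infty_j\in(0,t)$. Two of the limiting times coincide if
and only if the steps belong to the same burst.

In the first case, $\varphi(X^D)$ and $\varphi(X^\infty)$ therefore
take the same successive values on $[0,t]$, and the jump times
converge. The piecewise linear time change of $[0,t]$ which matches
these times tends uniformly to the identity. As $t$ is arbitrary, this
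gives convergence in $D_F[0,\infty)$.

In the second case, there is a $t$ such that, with probability
$\alpha>0$, some burst before time $t$ contains two changes of
$\varphi$. Let $B^D_\delta$ be the event that $\varphi(X^D)$ has two
jumps in $(0,t)$ less than $\delta$ apart. By Fatou's lemma,
$\liminf_D\mbP[B^D_\delta]\geq\alpha$ for every $\delta>0$. Tightness
would require $\lim_{\delta\to0}\limsup_D\mbP[B^D_\delta]=0$
\citep[Corollary 3.7.4]{EK1986}.
\end{proof}

Taking $\varphi$ to be the identity, we see that $\mcP^D$ is tight
exactly when a.s.\ no collision leads out of $\Pi_n$; compare
Proposition 3.2 of \citet{TV2009}. Taking $\varphi$ to be the map which
forgets the demes, we see that the unstructured genealogy is tight
exactly when a.s.\ at most one step of each burst involves mergers.

The collision itself must be counted among these steps. For example,
three lineages may be gathered in one deme, two of them merging at
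once and the third joining them at the next jump of $\xi$. A return to
$\Pi_n$ in a single fast step, which is the criterion in their
Proposition 3.3, is therefore not sufficient in general. This point
has no bearing on Theorem \ref{main}.

\bibliographystyle{plainnat}
\begin{thebibliography}{99}
\bibitem[Ajmone Marsan et al.(1984)]{ACB1984}M. Ajmone Marsan, G. Conte
and G. Balbo. A class of generalized stochastic Petri nets for the
performance evaluation of multiprocessor systems. \emph{ACM Trans.
Comput. Syst.}, 2:93--122, 1984.
\bibitem[Birkner et al.(2013)]{BBE2013}M. Birkner, J. Blath and B. Eldon.
An ancestral recombination graph for diploid populations with skewed
offspring distribution. \emph{Genetics}, 193:255--290, 2013.
\bibitem[Blath et al.(2019)]{BBGW2019}J. Blath, E. Buzzoni,
A. Gonz\'alez Casanova and M. Wilke-Berenguer. Separation of
time-scales for the seed bank diffusion and its jump-diffusion limit.
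arXiv:1903.11795, 2019.
\bibitem[Burgarth et al.(2019)]{BFNPY2019}D. Burgarth, P. Facchi,
H. Nakazato, S. Pascazio and K. Yuasa. Generalized adiabatic theorem
and strong-coupling limits. \emph{Quantum}, 3:152, 2019.
\bibitem[Ethier and Kurtz(1986)]{EK1986}S.N. Ethier and T.G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem[Friedman and Kupferman(2006)]{FK2006}N. Friedman and
R. Kupferman. Dimension reduction in singularly perturbed
continuous-time Bayesian networks. In \emph{Proc. 22nd Conference on
Uncertainty in Artificial Intelligence}, 2006. arXiv:1206.6835.
\bibitem[Jia(2016)]{JIA2016}C. Jia. Reduction of Markov chains with
two-time-scale state transitions. \emph{Stochastics}, 88:73--105, 2016.
arXiv:1311.2196.
\bibitem[Karr(1975)]{KAR1975}A.F. Karr. Weak convergence of a sequence
of Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 33:41--48, 1975.
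\bibitem[Kurtz(1973)]{KUR1973}T.G. Kurtz. A limit theorem for perturbed
operator semigroups with applications to random evolutions.
\emph{J. Funct. Anal.}, 12:55--67, 1973.
\bibitem[M\"ohle(1998)]{MOH1998}M. M\"ohle. A convergence theorem for
Markov chains arising in population genetics and the coalescent with
selfing. \emph{Adv. Appl. Probab.}, 30:493--512, 1998.
\bibitem[M\"ohle and Notohara(2016)]{MN2016}M. M\"ohle and M. Notohara.
An extension of a convergence theorem for Markov chains arising in
population genetics. \emph{J. Appl. Probab.}, 53:953--956, 2016.
\bibitem[Norris(1997)]{NOR1997}J.R. Norris. \emph{Markov Chains}.
Cambridge University Press, 1997.
\bibitem[Taylor and V\'eber(2009)]{TV2009}J.E. Taylor and A. V\'eber.
Coalescent processes in subdivided populations subject to recurrent
mass extinctions. \emph{Electron. J. Probab.}, 14:242--288, 2009.
arXiv:0805.1010.
\bibitem[Wakeley(1999)]{WAK1999}J. Wakeley. Nonequilibrium migration in
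human history. \emph{Genetics}, 153:1863--1871, 1999.
\bibitem[Whitt(1980)]{WHI1980}W. Whitt. Continuity of generalized
semi-Markov processes. \emph{Math. Oper. Res.}, 5:494--501, 1980.
\bibitem[Yin and Zhang(2013)]{YZ2013}G.G. Yin and Q. Zhang.
\emph{Continuous-Time Markov Chains and Applications: A Two-Time-Scale
Approach}. Second edition, Springer, 2013.
\end{thebibliography}

\end{document}
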